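\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fq}{\FF_q}
\newcommand{\Fbar}{\overline{\FF}_q}
\newcommand{\Cv}{\mathbb{C}_v}
\newcommand{\afk}{\mathfrak{a}}
\newcommand{\cfk}{\mathfrak{c}}
\newcommand{\mfk}{\mathfrak{m}}
\newcommand{\nfk}{\mathfrak{n}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\geo}{\mathrm{geo}}
\newcommand{\ari}{\mathrm{ari}}
\newcommand{\ksep}{k^{\mathrm{sep}}}
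\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ovl}{\overline}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\Lim}{Lim}

\title[Gauss Sums and Gross-Koblitz Formulas in Arbitrary Genus]{Gauss Sums and Gross-Koblitz Formulas\\ over Function Fields of Arbitrary Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define geometric and arithmetic Gauss sums over every global function field, with an infinite place of any degree, as explicit quotients of determinants of finite character sums. We prove exact Gross-Koblitz formulas for them at every finite place and in every ideal class. For $\Fq[\theta]$ the determinants can be taken of size one, and we recover the formulas of T.-W. Chang and Thakur. In positive genus we show that Chang's formula, taken over literally, is false. We also prove reflection, Hasse-Davenport and Stickelberger theorems for the new sums.
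\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Classical Gauss sums}

A Gauss sum is a finite character sum, yet it determines a good deal of cyclotomic arithmetic. Stickelberger's theorem gives its valuations in terms of partial zeta values. The formula of Gross and Koblitz \cite{GK79} gives the number itself, as a radical times a product of $p$-adic gamma values over a Frobenius orbit. This paper constructs sums with both properties over an arbitrary global function field.

\subsection{Gauss sums in positive characteristic}

Let $k$ be a global function field of genus $g$ with constant field $\Fq$ of characteristic $p$. Let $\infty$ be a place of degree $\delta$, let $A$ be the ring of functions regular outside $\infty$, and let $v$ be a prime of $A$ of degree $d$, with local ring $A_{(v)}$.

\subsubsection{The polynomial ring}

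For $A=\Fq[\theta]$, Thakur \cite{Tha88} introduced arithmetic Gauss sums and proved a Gross-Koblitz formula for Goss's $v$-adic arithmetic gamma function. Chang \cite{Cha25} found the geometric Gauss sums and proved the formula for the geometric and two-variable gamma functions. These formulas have since been used in the study of $v$-adic periods and gamma values \cite{CWY24,CT25,Wei26,Cha26}, always over $\Fq[\theta]$.

\subsubsection{The problem in higher genus}

Both definitions make sense for any $A$. Replace the Carlitz module by a Hayes module $\rho$, fix a nonzero $v$-torsion point $\lambda$, and let $\omega$ be the inverse of reduction on the torsion prime to $v$. For $x\in A_{(v)}$, choose a positive generator $\pi$ of a power $v^\ell$ with $(\pi-1)x\in A$. For $u\in\ZZ$, we call
\begin{equation}\label{eq-elementary}
S_u(x):=\sum_{z\in\FF_{q^{d\ell}}^\times}\rho_{(\pi-1)x}\big(\omega(z^{-1})\big)\,z^{q^u},
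\qquad
S^\ari_u:=-\sum_{a\in(A/v)^\times}\rho_a(\lambda)\,\ovl a^{\,-q^u}
\end{equation}
the \emph{elementary sums}. For $\Fq[\theta]$, the $1+S_u(x)$ are Chang's sums and the $S_u^\ari$ are Thakur's.

Thakur discovered that in higher genus the sums $S_u^\ari$ no longer follow the classical pattern. Their prime factorizations are different \cite{Tha91b}, and their valuations at infinity depend on Weierstrass gaps \cite{Tha93a}. In \cite{Tha93b} he explained their behavior by shtukas and related them to a different gamma function, built from $\rho$. Later work on these sums, such as \cite{GM21,BP26}, concerns special functions and higher rank. The geometric sums fail as well: for $g\geq1$ and $\delta=1$, the quotient of $1+S_u(x)$ by the expected gamma product lies in a given finite extension of $k$ for only finitely many $x$ modulo $A$ (Proposition \ref{prop-failure}).

\subsubsection{Determinantal Gauss sums}

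The remedy is to take determinants of elementary sums. We describe them here for $\delta=1$; Definition \ref{defn-gauss} treats every $\delta$.

Let $\afk$ be a fractional ideal prime to $v$. Choose a positive $\gamma\in\afk$, prime to $v$, such that $\gamma^{-1}\afk/A$ has dimension $h\geq3g$ over $\Fq$, and let $\xi_1,\dots,\xi_h$ represent a basis. Let $i_1,\dots,i_g$ be the Weierstrass gaps at $\infty$. For $s\in\ZZ$ and $n=s-g$, form the columns of length $h+1$
\begin{align*}
\bS(x)&=\big(S_{n-i_1}(x)^{q^{i_1}},\dots,S_{n-i_g}(x)^{q^{i_g}},\ S_n(x),S_{n-1}(x),\dots,S_{s-h}(x)\big)^{\mathrm t},\\
\bS^\ari&=\big((S^\ari_{n-i_1})^{q^{i_1}},\dots,(S^\ari_{n-i_g})^{q^{i_g}},\ S^\ari_n,0,\dots,0\big)^{\mathrm t},
\end{align*}
and $\bw=(0,\dots,0,1)^{\mathrm t}$. With $\Delta(\mathbf u)=\det(\bS(\xi_1),\dots,\bS(\xi_h),\mathbf u)$, the \emph{geometric}, \emph{arithmetic} and \emph{two-variable Gauss sums} are
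\begin{equation}\label{eq-gauss}
\Gcal^\geo_s(x;\afk):=1+\frac{\Delta(\bS(x/\gamma))}{\Delta(\bw)},\quad
\Gcal^\ari_s(\afk):=\frac{\Delta(\bS^\ari)}{\ovl\gamma^{\,q^n}\Delta(\bw)},\quad
\Gcal_s(x;\afk):=\frac{\Gcal_s^\geo(x;\afk)}{\Gcal_s^\ari(\afk)}.
\end{equation}
The size of the determinant and the pattern of its rows do not depend on $x$, and are the same for all $v$ prime to $\gamma$ and $\afk$. For $\afk=A=\Fq[\theta]$ and $\gamma=1$ we get back $1+S_s(x)$ and $S_s^\ari$. In genus one there is a short closed form (Example \ref{eg-elliptic}).

From now on $\delta$ is arbitrary, and $s$ is \emph{admissible} for $\afk$, meaning that $\delta$ divides $s+\deg\afk$.

\subsection{The properties of Gauss sums}

The sums \eqref{eq-gauss} satisfy a reflection formula and a Hasse-Davenport product relation (Theorem \ref{thm-relations}). They also have the classical kind of factorization.

\begin{thm}[Theorems \ref{thm-exchange} and \ref{thm-stickelberger}]
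Let $x\in A_{(v)}$ have order $\nfk$ in $k/\afk$. Up to a root of unity, $\Gcal_s(x;\afk)$ is a torsion point of order $\nfk\infty$ on a Hayes module for which $v$ is the infinite place. Its valuations above $v$ are the values at zero of the partial zeta functions modulo $\nfk\infty$. For $x\notin\afk$, both $\Gcal_s^\geo(x;\afk)$ and $\Gcal_s^\ari(\afk)$ are units outside $v$ and $\infty$, with valuation $-1/(q^\delta-1)$ at every place above $\infty$.
\end{thm}

\subsection{Gross-Koblitz-Thakur formulas}

\subsubsection{The main theorem}

Let $\Pi_v^\geo(x,y;\afk)$ and $\Pi_v^\ari(y;\afk)$ be the $v$-adic factorials of Goss and Thakur, recalled in \S\ref{sec-gamma}. Since $v$ need not be principal, Frobenius moves the ideal together with the argument. We write $(x_j,\afk_j)_{0\leq j<\ell}$ for the orbit of $(x,\afk)$, defined in \S\ref{subsec-gkt}. For $\afk=A=\Fq[\theta]$, it consists of the pairs $(v^jx\bmod A,\ A)$.

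\begin{thm}[Theorems \ref{thm-limit} and \ref{thm-gkt}]\label{thm-main}
Let $k$, $\infty$ and $v$ be arbitrary, and let $\afk$ be any fractional ideal prime to $v$. Then $\Delta(\bw)\neq0$. Let $x\in A_{(v)}$, and let $\pi$ be a positive generator of $v^\ell$ with $(\pi-1)x\in\afk$. Put $\eta_j:=q^{(s+jd)\bmod d\ell}/(1-q^{d\ell})$. Then
\[
\Gcal_s^\geo(x;\afk)=\kappa^\geo\prod_{j=0}^{\ell-1}\Pi_v^\geo(x_j,\eta_j;\afk_j)^{-1},
\qquad
\Gcal_s^\ari(\afk)=\kappa^\ari\prod_{j=0}^{\ell-1}\Pi_v^\ari(\eta_j;\afk_j)^{-1},
\]
where $\kappa^\geo\in k^\times$ and the radical $\kappa^\ari$ are given by \eqref{eq-kappa-geo} and \eqref{eq-kappa-ari}.
\end{thm}

Products over $s$ give the formulas for a general rational second argument, and division gives the two-variable case (Remark \ref{rem-monomials}). The main theorem of \cite{Cha25} is the case $g=0$, $\delta=1$.

\subsubsection{Strategy of proof}

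Thakur \cite{Tha92} compared two kinds of binomial coefficients for $A$: the coefficients of $\exp_\rho X\log_\rho$, and the normalized products over Riemann-Roch spaces. They coincide for $\Fq[\theta]$. In general the first kind are additive polynomials in the second. We show that the elementary sums are $v$-adic limits of the first kind, while the gamma products are limits of the second. The task is to invert Thakur's relation in a way that survives the limit. This comes down to the linear independence of the entries of $\bS(x)$, which we prove in \S\ref{sec-pairing}. The duality identity of \cite{ABP04}, on which Chang's proof rests, is not needed.

\begin{rem}
The telescoping of gamma products goes back to Thakur \cite[\S8.6]{Tha04}; see also \cite{Cha25}. The link between the resulting limits and Stark units is due in substance to Hayes \cite{Hay85,Hay88} and to Anderson \cite{And92,And06,And07}. In \cite{And07}, such finite products are interpolated in every genus by two-variable algebraic functions. What is new here is the evaluation by explicit character sums. We do not extend Chang's computation of signs at infinity.
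\end{rem}

\section{Preliminaries}

\subsection{Positive elements and limits}

Let $\FF_\infty$ be the constant field of $k_\infty$ and put $\deg=-\delta\ord_\infty$. Fix a homomorphism $\sgn:k_\infty^\times\to\FF_\infty^\times$ that is the identity on $\FF_\infty^\times$ and trivial on one-units. Elements of sign $1$ are called \emph{positive}.

Let $\Cv$ be a completed algebraic closure of $k_v$, with valuation ring $\Ocal$, and embed $\ovl k$ in it. For every place $w$ of $k$, we normalize $\ord_w$ and its extensions by $\ord_w(k^\times)=\ZZ$. For $c\in\Ocal$, let $\ovl c$ be the element of $\Fbar\subset\Ocal$ congruent to $c$.

Throughout, $\afk$ is a fractional ideal of $A$ prime to $v$, and $\pi$ is a positive generator of a power $v^\ell$ with $\ell\geq1$. Any two such generators have a common power. Given $x\in A_{(v)}$, we can arrange that $(\pi-1)x\in\afk$ by passing to a power. For $i\in\ZZ$, put
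\[
\afk_{+,i}:=\{a\in\afk\text{ positive}:\deg a=i+\deg\afk\},\qquad
L_i(\afk):=\{a\in\afk:\deg a<i+\deg\afk\},
\]
and let $D_i(\afk)$ be the product of the elements of $\afk_{+,i}$. This set is empty or a coset of $L_i(\afk)$, and it is empty for $i<0$. For large admissible $N$, Riemann-Roch gives
\[
\#\afk_{+,N}=\#L_N(\afk)=q^{n_N},\qquad n_N:=N+1-g-\delta.
\]
For such $N$, the polynomial $\Psi_N(X;\afk):=D_N(\afk)^{-1}\prod_{b\in L_N(\afk)}(X+b)$ is $\Fq$-linear and equals $1$ on $\afk_{+,N}$. Hence
\begin{equation}\label{eq-Psi}
1+\Psi_N(X;\afk)=\prod_{a\in\afk_{+,N}}\Big(1+\frac Xa\Big).
\end{equation}

We use two facts from \cite[Chapter 1]{Gos96}. An $\Fq$-linear polynomial vanishing on $L_N(\afk)$ is an $\Fq$-linear polynomial in $\Psi_N(X;\afk)$. The Moore matrix $(c_j^{q^i})_{0\leq i,j\leq r}$ is invertible exactly when $c_0,\dots,c_r$ are linearly independent over $\Fq$.

We write $\Lim_{N\to s}F(N)=c$ if there is an integer $r\geq1$ such that $F(s+mr)\to c$ in $\Cv$ as $m\to\infty$. The value $c$ is unique, and finitely many such limits can be taken along a common progression.

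\subsection{Hayes modules}

Let $\tau$ be the $q$-th power map. A \emph{Hayes module} is a rank one Drinfeld $A$-module $\rho$ of generic characteristic such that $\rho_a$ has leading coefficient $\iota(\sgn a)$, for a fixed $\Fq$-embedding $\iota$ of $\FF_\infty$. The \emph{order} of a torsion point is its annihilator. We need the following results of Hayes; see \cite[\S4]{Hay85}, \cite{Hay92} and \cite[Chapter 7]{Gos96}.

\begin{itemize}
\item[(H1)] Every rank one Drinfeld $A$-module over $\mathbb C_\infty$ is isomorphic to a Hayes module. The coefficients of a Hayes module are integral over $A$ and generate a finite abelian extension $H^+$ of $k$.
\item[(H2)] Let $w$ be a prime of $A$. At every place above $w$, a point of order $w^e$, $e\geq1$, has valuation $q^{-(e-1)\deg w}/(q^{\deg w}-1)$. A nonzero torsion point whose order is not a power of $w$ is a unit there.
\item[(H3)] Let $\mu$ have order $\mfk\neq A$. Then $H^+(\mu)/k$ is abelian and unramified outside $\mfk\infty$, and $H^+(\mu)$ contains the ray class field of $A$ modulo $\mfk$. Its degree over $H^+$ is $\#(A/\mfk)^\times$. The Artin symbol of an integral ideal $\cfk$ prime to $\mfk$ sends $\mu$ to $\prod_{\mu'\in\rho[\cfk]}(\mu+\mu')$.
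\end{itemize}

Fix a Hayes module $\rho$ over $\ovl k$ and a point $0\neq\lambda\in\rho[v]$. By (H2), the monic polynomial $\rho_\pi$ reduces to $\tau^{d\ell}$. So each $z\in\FF_{q^{d\ell}}$ lifts to a unique root $\omega(z)$ of $\rho_{\pi-1}$. The map $\omega$ is $\Fq$-linear and does not depend on $\pi$.

For $a\neq0$, the polynomial $\rho_a$ has $\tau$-degree $\deg a$ and is invertible in $\Ocal(\!(\tau^{-1})\!)$. Thus $\rho$ extends by continuity to a degree-preserving homomorphism $k_\infty\to\Ocal(\!(\tau^{-1})\!)$, with coefficients in $\ovl k$. We keep the name $\rho$ for it, write $\ovl\rho$ for its reduction, and write $[\tau^u]F$ for the coefficient of $\tau^u$ in $F$.

The next lemma says that Thakur's sums never vanish. The argument is the usual Stickelberger congruence, as in \cite{Tha88}.

\begin{lem}\label{lem-nonzero}
Let $w$ be a prime of $A$, let $0\neq\mu\in\rho[w]$, and let $\chi:A/w\to\Fbar$ be an $\Fq$-embedding. Then $\sum_{b\in(A/w)^\times}\chi(b)^{-1}\rho_b(\mu)\neq0$.
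\end{lem}

\begin{proof}
Choose a place of $\ovl k$ above the kernel of $\chi\otimes\mathrm{id}:A\otimes\Fbar\to\Fbar$. There $\mu$ has positive valuation, so $\rho_b(\mu)/\mu\equiv b\equiv\chi(b)$. The sum divided by $\mu$ is therefore congruent to $-1$.
\end{proof}

\subsection{A lattice at \texorpdfstring{$v$}{v}}\label{subsec-lattice}

Let $A'$ be the ring of functions regular outside $v$. Fix an admissible $s$, put $\afk[1/v]:=\bigcup_jv^{-j}\afk$, and define
\[
\Lambda:=\{b\in\afk[1/v]:\deg b<s+\deg\afk\}.
\]
This is a fractional ideal of $A'$, hence a lattice in $k_v$. Its exponential $\exp_\Lambda(X)=X\prod_{0\neq b\in\Lambda}(1+X/b)$ is entire and $\Fq$-linear on $\Cv$, with kernel $\Lambda$.

Fix a positive $\alpha\in\afk[1/v]$ of degree $s+\deg\afk$. For $x\in A_{(v)}$, choose $x'\in x+\afk[1/v]$ of degree less than $s+\deg\afk$; if $(\pi-1)x\in\afk$, then $\pi^{-m}x$ will do for large $m$. Since $A_{(v)}\cap\afk[1/v]=\afk$ and $A_{(v)}+\afk[1/v]=k$, the map $x\mapsto x'$ is an $\Fq$-linear bijection
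\begin{equation}\label{eq-prime}
A_{(v)}/\afk\longrightarrow\{t\in k:\deg t<s+\deg\afk\}/\Lambda.
\end{equation}

\begin{lem}\label{lem-lattice}
We have $\Lim_{N\to s}\Psi_N(x;\afk)=\exp_\Lambda(x')/\exp_\Lambda(\alpha)$. If elements of $A_{(v)}$ are linearly independent over $\Fq$ modulo $\afk$, then their limits, together with $1$, are linearly independent over $\Fq$.
\end{lem}

\begin{proof}
Choose $\pi$ with $(\pi-1)x\in\afk$, and let $\Lambda_m:=\{b\in\Lambda:\ord_vb\geq-m\ell\}$. For $N=s+md\ell$ with $m$ large, we have $\pi^mx'\equiv\pi^mx\equiv x$ modulo $\afk$, and so
\begin{equation}\label{eq-scaling}
L_N(\afk)=\pi^m\Lambda_m,\qquad\pi^m\alpha\in\afk_{+,N},\qquad\pi^mx'-x\in L_N(\afk).
\end{equation}
Thus $\Psi_N(x;\afk)=\prod_{b\in\Lambda_m}(x'+b)/(\alpha+b)$, which has the stated limit. The second assertion follows from \eqref{eq-prime}, because the class of $\alpha$ does not lie in the target of that map.
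\end{proof}

\section{Gauss sums}

\subsection{Elementary sums}

Let $\exp_\rho,\log_\rho\in\ovl k[\![\tau]\!]$ be the formal exponential and logarithm of $\rho$. Thakur's binomial coefficients \cite{Tha92} are defined by
\[
\beta(X):=\exp_\rho\cdot X\cdot\log_\rho=\sum_{u\geq0}\beta_u(X)\tau^u.
\]
Each $\beta_u$ is an $\Fq$-linear polynomial of degree at most $q^u$. Its coefficient of $X^{q^u}$ is $\beta_u^{\mathrm{top}}:=[\tau^u]\exp_\rho$. For $a\in A$ we have $\beta(a)=\rho_a$ and
\begin{equation}\label{eq-beta}
\rho_a\beta(X)=\beta(aX)=\beta(X)\rho_a.
\end{equation}

\begin{lem}\label{lem-fourier}
Let $P\in\Ocal[\![\tau]\!]$ have coefficients tending to $0$ and reduction $\tau^r-1$, with $r\geq1$. For each $z\in\FF_{q^r}^\times$, let $\mu(z)\in\Ocal$ be a zero of $P$ congruent to $z$. If $Q\in\Cv\{\tau\}$ and $QP^{-1}=\sum F_u\tau^u$, then
\[
F_u-\sum_{z\in\FF_{q^r}^\times}Q\big(\mu(z^{-1})\big)z^{q^u}\longrightarrow0\qquad(u\to\infty).
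\]
\end{lem}

\begin{proof}
The $F_u$ are bounded, since $P$ is a unit of $\Ocal[\![\tau]\!]$. Write $P=\sum P_i\tau^i$, and let $\varepsilon<1$ bound the coefficients of $P-(\tau^r-1)$. For $U\geq\deg Q$, put
\[
\sum_{u>U}c_u\tau^u:=\Big(\sum_{i>U}F_i\tau^i\Big)P=Q-\Big(\sum_{i\leq U}F_i\tau^i\Big)P.
\]
For $U<u\leq U+r$, the first expression gives $c_u=-F_u+O(\varepsilon^{q^U})$. For $u>U+r$, the second gives $c_u=-\sum_{i\leq U}F_iP_{u-i}^{q^i}$. In each term $|P_{u-i}|\leq\varepsilon$, and one of $i$ and $u-i$ is at least $u/2$. So these $c_u$ tend to $0$ as $u\to\infty$, uniformly in $U$. Evaluating the second expression at $\mu(z)$ now gives
\[
Q(\mu(z))=-\sum_{u=U+1}^{U+r}F_uz^{q^u}+o(1)\qquad(U\to\infty).
\]
Multiply by $z^{-q^{U+1}}$ and sum over $z$. By orthogonality of characters, the right side becomes $F_{U+1}+o(1)$.
\end{proof}

\begin{prop}\label{prop-elementary}
For $x\in A_{(v)}$ and $u\in\ZZ$, the sums \eqref{eq-elementary} satisfy
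\[
S_u(x)=\Lim_{N\to u}\beta_N(x),\qquad S_u^\ari=\Lim_{N\to u}\beta_N^{\mathrm{top}}\lambda^{q^N}.
\]
In particular, $S_u(x)$ does not depend on $\pi$. It is an $\Fq$-linear function on $A_{(v)}/A$.
\end{prop}

\begin{proof}
For the first formula, apply Lemma \ref{lem-fourier} to $P=\rho_{\pi-1}$, $Q=\rho_{(\pi-1)x}$ and $\mu=\omega$. By \eqref{eq-beta}, $QP^{-1}=\beta(x)$.

For the second, note that $\pi^{-m}\rho_{\pi^m}=(\pi^{-m}\exp_\rho\pi^m)\log_\rho$ tends to $\log_\rho$ coefficientwise. Hence $\lambda^{-1}\log_\rho(\lambda X)$ is the coefficientwise limit of
\[
X\prod_{0\neq\mu\in\rho[\pi^m]}(1-\lambda X/\mu).
\]
The nonzero points of $\rho[v]$ are the $\rho_a(\lambda)$, and $\rho_a(\lambda)/\lambda\equiv\ovl a$. For all the other $\mu$, (H2) gives $|\lambda/\mu|\leq\varepsilon$ with a fixed $\varepsilon<1$. So each product is integral and reduces to $X-X^{q^d}$, and its coefficient of $X^i$ is at most $\varepsilon^{i-q^d}$ in absolute value. The convergence is therefore uniform on $\Ocal$, and the limit vanishes at each $\rho_a(\lambda)/\lambda$. Now apply Lemma \ref{lem-fourier} to $P=-\lambda^{-1}\log_\rho\lambda$ and $Q=-\lambda$, for which $QP^{-1}=\exp_\rho\lambda$.
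\end{proof}

\subsection{Definition}

\subsubsection{The rows}

For $c\geq0$, let $r_c$ be the dimension of $\{a\in A:\deg a\leq c\delta\}$ modulo $\{a\in A:\deg a<c\delta\}$. Define the \emph{gap set}
\[
\Sigma:=\{c\delta+i:\ c\geq0,\ 0\leq i<\delta-r_c\}.
\]
By Riemann-Roch, $\#\Sigma=g+\delta-1$, and $r_c=\delta$ once $(c-1)\delta\geq2g-1$. So the elements of $\Sigma$ are at most $2g+2\delta-3$.

Fix $R\in\ovl k\{\tau\}$ of degree $\delta-1$ whose $\delta$ coefficients are linearly independent over the separable closure $\ksep$. One choice is $R=\sum_{i<\delta}t^{i/q^\delta}\tau^i$ with $t\in k\setminus k^p$. For $\delta=1$ we take $R=1$, and $\Sigma$ is the set of Weierstrass gaps. Neither $\Sigma$ nor $R$ depends on $v$.

Choose $h\geq3g+2\delta-2$ and $\gamma\in\afk_{+,h}$ prime to $v$. Then $\gamma^{-1}\afk$ contains $A$ with codimension $h$. Let $\xi_1,\dots,\xi_h$ represent a basis of the quotient. The rows will be indexed by
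\[
\Ical:=\{(\tau^i,0):i\in\Sigma\}\cup\{(R,j):0\leq j\leq h-g-\delta+1\}.
\]
This set has $h+1$ elements, and
\begin{equation}\label{eq-row-bound}
\deg P+j\leq h-g\qquad\text{for all }(P,j)\in\Ical.
\end{equation}

\subsubsection{The columns}

Let $s$ be admissible, so that $\delta\mid s-h$, and put $n:=n_s$. For $P=\sum P_i\tau^i\in\Cv\{\tau\}$ and $j\geq0$, set
\begin{equation}\label{eq-SPj}
S_{P,j}(x):=\sum_iP_i\,S_{n-i-j}(x)^{q^i}
=\sum_{z\in\FF_{q^{d\ell}}^\times}P\big(\rho_{(\pi-1)x}(\omega(z^{-1}))\big)\,z^{q^{n-j}}.
\end{equation}
Let $\bS(x):=(S_{P,j}(x))_{(P,j)\in\Ical}$. Let $\bS^\ari$ be the column whose entry at $(P,j)$ is $\sum_iP_i(S^\ari_{n-i})^{q^i}$ for $j=0$, and $0$ for $j>0$. The last column comes from a finite sum at $\infty$:
\[
\bw:=\big([\tau^n](PW\tau^j)\big)_{(P,j)\in\Ical},\qquad
W:=-\sum_{\epsilon\in\FF_\infty^\times}\rho_\epsilon\,\tau^{s-h}\,\ovl\rho_{1/\epsilon}.
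\]
For $\delta=1$ we have $W=\tau^{s-h}$, so $\bw$ is the unit vector of the introduction.

\begin{defn}\label{defn-gauss}
Put $\Delta(\mathbf u):=\det(\bS(\xi_1),\dots,\bS(\xi_h),\mathbf u)$. The Gauss sums $\Gcal_s^\geo(x;\afk)$, $\Gcal_s^\ari(\afk)$ and $\Gcal_s(x;\afk)$ are the elements of $\ovl k$ given by \eqref{eq-gauss}.
\end{defn}

Theorems \ref{thm-limit} and \ref{thm-gkt} show that the denominators are nonzero. The key point is the following result, which is proved independently in \S\ref{sec-pairing}.

\begin{thm}\label{thm-independence}
The functions $S_{\tau^i,0}$ for $i\in\Sigma$ and $S_{R,j}$ for $j\geq0$, defined on $A_{(v)}$, are linearly independent over $\Cv$.
\end{thm}

\subsection{A limit expression}

\begin{thm}\label{thm-limit}
We have $\Delta(\bw)\neq0$, and for all $x\in A_{(v)}$,
\[
\Gcal_s^\geo(x;\afk)=\Lim_{N\to s}\prod_{a\in\afk_{+,N}}\frac{x+a}{a},\qquad
\Gcal_s^\ari(\afk)=\Lim_{N\to s}\prod_{a\in\afk_{+,N}}\frac{\lambda}{a}.
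\]
In particular, the Gauss sums do not depend on $\gamma$, $R$ or the $\xi_i$.
\end{thm}

\begin{proof}
For large admissible $N$, consider the column of $\Fq$-linear polynomials
\[
\bB_N(X):=\big([\tau^{n_N}](P\beta(X)\tau^j)\big)_{(P,j)\in\Ical}.
\]
The entry at $(P,j)$ is $\sum_iP_i\beta_{n_N-i-j}(X)^{q^i}$, of degree at most $q^{n_N-j}$. Let $\bB_N^{\mathrm{top}}$ be the column of coefficients of $X^{q^{n_N}}$, and choose $a_N\in A_{+,N-h}$.

\emph{Step 1.} We claim that
\begin{equation}\label{eq-three-limits}
\Lim_{N\to s}\bB_N(x)=\bS(x),\qquad
\Lim_{N\to s}\lambda^{q^{n_N}}\bB_N^{\mathrm{top}}=\bS^\ari,\qquad
\Lim_{N\to s}\bB_N(a_N)=\bw.
\end{equation}
The first two limits follow from Proposition \ref{prop-elementary}. For the third, put $W_N:=-\sum_\epsilon\rho_\epsilon\tau^{N-h}\rho_{1/\epsilon}$. Both $W_N$ and $\rho_{a_N}$ have leading term $\tau^{N-h}$ and commute with every $\rho_\epsilon$. If a nonzero series of degree $u$ commutes with every $\rho_\epsilon$, its leading term shows that $\iota(\epsilon)^{q^u}=\iota(\epsilon)$, so $\delta\mid u$. Hence $\deg(\rho_{a_N}-W_N)\leq N-h-\delta$. Now \eqref{eq-row-bound} gives
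\begin{equation}\label{eq-low}
[\tau^{n_N}](PF\tau^j)=0\qquad\text{whenever }\deg F\leq N-h-\delta.
\end{equation}
So the entries of $\bB_N(a_N)$ are $[\tau^n](PW_N\tau^{s-N}\tau^j)$. Each coefficient of $\tau^{N-s}\rho_{1/\epsilon}\tau^{s-N}$ has as its limit the corresponding coefficient of $\ovl\rho_{1/\epsilon}$, and only finitely many coefficients are involved. This proves \eqref{eq-three-limits}.

\emph{Step 2.} We show that $\Delta(\bw)\neq0$. By \eqref{eq-low}, $\bB_N$ vanishes on $L_{N-h}(A)$, which has dimension $n_N-h$. Put $E_N(X):=\Psi_{N-h}(X;A)$. Then there is a square matrix $C_N$ with
\[
\bB_N(X)=C_N\big(E_N(X),E_N(X)^q,\dots,E_N(X)^{q^h}\big)^{\mathrm t}.
\]
By Lemma \ref{lem-lattice}, applied to $A$ and $s-h$, the limit $E(x):=\Lim_{N\to s}E_N(x)$ exists. Evaluate the identity at $h+1$ elements of $A_{(v)}$ that are independent modulo $A$. The Moore matrices on the right tend to an invertible matrix, so $C:=\Lim_{N\to s}C_N$ exists. Since $E_N(a_N)=1$, we get
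\[
\bS(x)=C\big(E(x),\dots,E(x)^{q^h}\big)^{\mathrm t},\qquad\bw=C(1,\dots,1)^{\mathrm t}.
\]
By Theorem \ref{thm-independence}, $C$ is invertible. So $\Delta(\bw)$ is a nonzero multiple of the Moore determinant of $E(\xi_1),\dots,E(\xi_h),1$. This is nonzero by Lemma \ref{lem-lattice}.

\emph{Step 3.} Put $\Delta_N(\mathbf u):=\det(\bB_N(\xi_1),\dots,\bB_N(\xi_h),\mathbf u)$. The $\Fq$-linear polynomial $\Delta_N(\bB_N(X))$ has degree at most $q^{n_N}$. It vanishes on $L_{N-h}(A)$ and at the $\xi_i$, and for large $N$ these span $\gamma^{-1}L_N(\afk)$. Since $\gamma a_N\in\afk_{+,N}$, it follows that
\[
\Delta_N\big(\bB_N(X/\gamma)\big)=\Delta_N\big(\bB_N(a_N)\big)\,\Psi_N(X;\afk).
\]
Put $X=x$ and use \eqref{eq-three-limits}, Step 2 and \eqref{eq-Psi} to obtain the first formula. For the second, take the coefficient of $X^{q^{n_N}}$ on both sides, multiply by $\lambda^{q^{n_N}}$, and pass to the limit.
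\end{proof}

\begin{eg}\label{eg-elliptic}
Let $g=\delta=1$. Choose a positive $t\in k_\infty$ of degree $1$ and write $\rho_t=\tau+c_0+c_1\tau^{-1}+\cdots$. For $a\in A$ of degree at most $N$, compare the coefficients of $\tau^{N-1}$ in $\rho_t\rho_a=\rho_a\rho_t$. Since $\beta_N(a)=\Psi_N(a;A)\in\Fq$, this shows that
\[
\beta_{N-2}(X)^q-\beta_{N-2}(X)+\big(c_0-c_0^{q^{N-1}}\big)\beta_{N-1}(X)=\big(c_1^{q^N}-c_1\big)\Psi_N(X;A)
\]
at $q^N$ points. Both sides have degree at most $q^{N-1}$, so this is an identity. The limit of the left side is a nonzero function by Theorem \ref{thm-independence}. Hence $\ovl c_1^{\,q^s}\neq c_1$, and
\begin{align*}
\Gcal_s^\geo(x;A)&=1+\frac{S_{s-2}(x)^q-S_{s-2}(x)+(c_0-\ovl c_0^{\,q^{s-1}})S_{s-1}(x)}{\ovl c_1^{\,q^s}-c_1},\\
\Gcal_s^\ari(A)&=\frac{(S^\ari_{s-2})^q+(c_0-\ovl c_0^{\,q^{s-1}})S^\ari_{s-1}}{\ovl c_1^{\,q^s}-c_1}.
\end{align*}
For $A=\FF_2[\theta,\eta]/(\eta^2+\eta+\theta^3+\theta+1)$ and $t=\eta/\theta$, one finds $c_0=\theta$ and $c_1=\theta+1$.
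\end{eg}

\section{\texorpdfstring{$v$}{v}-adic gamma functions}\label{sec-gamma}

\subsection{Definition}

For $x$ in the completion $A_v$, let $x^\flat$ be $x$ if $x$ is a unit and $1$ otherwise. Write $y\in\ZZ_p$ as $\sum y_iq^i$ with $0\leq y_i<q$. Following Goss and Thakur (see \cite{Tha91a} and \cite[Chapter 9]{Gos96}), put
\[
\Pi_v^\geo(x,y;\afk):=\prod_i\Big(\prod_{a\in\afk_{+,i}}\frac{a^\flat}{(x+a)^\flat}\Big)^{y_i},
\qquad
\Pi_v^\ari(y;\afk):=\prod_i\Big(-\prod_{a\in\afk_{+,i}}a^\flat\Big)^{y_i},
\]
where $i\geq0$ runs through the integers admissible for $\afk$. Other conventions for attaching digits to degrees amount to relabeling the digits.

The gamma functions are $\Pi_v^\geo(x,y-1;\afk)/x^\flat$ and $\Pi_v^\ari(y-1;\afk)$, and their quotient is the two-variable gamma function. Taking all $y_i=1$ gives Thakur's one-variable geometric factorial.

\subsection{Convergence}

Fix $e\geq1$. For large admissible $i$, the set $x+\afk_{+,i}$ meets each class modulo $v^e$ in $q^c$ elements, for some $c\geq1$. The product of all elements of $(A/v^e)^\times$ is $-1$ for odd $p$, and has square $1$ for $p=2$. In both cases $\prod_{a\in\afk_{+,i}}(x+a)^\flat\equiv-1\pmod{v^e}$. So both products converge in $A_v^\times$.

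\section{Gross-Koblitz-Thakur formulas and their applications}

\subsection{The formulas}\label{subsec-gkt}

\subsubsection{Frobenius orbits}

Let $x\in A_{(v)}$ with $(\pi-1)x\in\afk$. Write $\pi=\pi_0\cdots\pi_{\ell-1}$ with $\pi_j\in k$ positive and $\ord_v\pi_j=1$, which is possible by weak approximation. Starting from $(x_0,\afk_0)=(x,\afk)$, define
\[
\afk_{j+1}:=\pi_jv^{-1}\afk_j,\qquad x_{j+1}\equiv\pi_jx_j\pmod{\afk_{j+1}}.
\]
The ideals $\afk_j$ are prime to $v$. We have $\afk_\ell=\afk$ and $x_\ell\equiv\pi x\equiv x$ modulo $\afk$. Choose any representatives $x_1,\dots,x_{\ell-1}$, and extend $\pi_j$, $\afk_j$ and $x_j$ to all $j\in\ZZ$ with period $\ell$.

\subsubsection{The constants}

Let $s$ be admissible for $\afk$. Then $s+jd$ is admissible for $\afk_j$. Put
\[
U_j:=\{b\in x_j+\afk_j\text{ positive}:\deg b=s+jd+\deg\afk_j\},\qquad V_j:=(\afk_j)_{+,s+jd}.
\]
Both sets are empty for $j\ll0$. For $j\gg0$ we have $U_j=x_j+V_j$ and $\#V_j=q^{n+jd}$. So almost all factors are $1$ in
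\begin{equation}\label{eq-kappa-geo}
\kappa^\geo:=\prod_{j\in\ZZ}\Bigg(\pi_j^{\#U_j-\#V_j}\,\frac{\prod_{b\in U_j}b^\flat}{\prod_{a\in V_j}(x_j+a)^\flat}\Bigg)\in k^\times.
\end{equation}

For $0\leq j<\ell$, choose $\varpi_j$ with $\varpi_j^{q^{d\ell}-1}=-\pi_j$. For a large multiple $J$ of $\ell$, put
\[
e_j:=q^{n+(J+j)d}-(q^{d\ell}-1)\sum_{i<J,\ i\equiv j\ (\ell)}\#V_i.
\]
This integer is unchanged when $J$ increases by $\ell$. By (H2), $\varepsilon:=\lambda/\prod_j\varpi_j^{q^{jd}}$ is a unit of $\Ocal$. Let $\nu$ be the number of $j\in\ZZ$ with $s+jd\geq0$ and $V_{j-1}=\emptyset$, and set
\begin{equation}\label{eq-kappa-ari}
\kappa^\ari:=(-1)^\nu\,\ovl\varepsilon^{\,q^n}\prod_{j=0}^{\ell-1}\varpi_j^{e_j}.
\end{equation}

\begin{thm}[Gross-Koblitz-Thakur formulas]\label{thm-gkt}
With $\eta_j=\sum_{i\geq0,\ i\equiv s+jd\ (d\ell)}q^i\in\ZZ_p$, we have
\[
\Gcal_s^\geo(x;\afk)=\kappa^\geo\prod_{j=0}^{\ell-1}\Pi_v^\geo(x_j,\eta_j;\afk_j)^{-1},
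\qquad
\Gcal_s^\ari(\afk)=\kappa^\ari\prod_{j=0}^{\ell-1}\Pi_v^\ari(\eta_j;\afk_j)^{-1}.
\]
In particular, both sums are nonzero.
\end{thm}

\begin{proof}
The elements of $x_j+\afk_j$ that are divisible by $v$ form the set
\[
\pi_{j-1}x_{j-1}+v\afk_j=\pi_{j-1}(x_{j-1}+\afk_{j-1}).
\]
Comparing signs and degrees, the elements of $U_j$ divisible by $v$ form $\pi_{j-1}U_{j-1}$. By induction on $J$,
\begin{equation}\label{eq-telescope}
\prod_{b\in U_J}b=\prod_{j\leq J}\Big(\pi_{j-1}^{\#U_{j-1}}\prod_{b\in U_j}b^\flat\Big),
\end{equation}
and the same holds for the $V_j$. Take $J$ to be a large multiple of $\ell$ and $N=s+Jd$, so that $V_J=\afk_{+,N}$ and $U_J=x+V_J$. Dividing the two identities gives
\[
\prod_{a\in\afk_{+,N}}\frac{x+a}a=\kappa^\geo\prod_{j\leq J}\prod_{a\in V_j}\frac{(x_j+a)^\flat}{a^\flat}.
\]
As $J\to\infty$, the factors with index congruent to $j$ modulo $\ell$ contribute $\Pi_v^\geo(x_j,\eta_j;\afk_j)^{-1}$. Theorem \ref{thm-limit} gives the first formula.

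For the second, note that $\#V_{j-1}$ is $0$ or a power of $q$. So $(-1)^{\#V_{j-1}}=-1$ in $k$ whenever $V_{j-1}\neq\emptyset$. Thus \eqref{eq-telescope} for the $V_j$ reads
\[
D_N(\afk)=(-1)^\nu\prod_{i<J}(-\pi_i)^{\#V_i}\prod_{j\leq J,\ s+jd\geq0}\Big(-\prod_{a\in V_j}a^\flat\Big).
\]
By the definition of $e_j$, the first product is $(\lambda/\varepsilon)^{q^{n_N}}\prod_j\varpi_j^{-e_j}$. The second tends to $\prod_j\Pi_v^\ari(\eta_j;\afk_j)$. Since $\Gcal_s^\ari(\afk)=\Lim_{N\to s}\lambda^{q^{n_N}}/D_N(\afk)$, the formula follows.
\end{proof}

\begin{rem}\label{rem-monomials}
Let $y=\sum_{s=0}^{d\ell-1}y_sq^s/(q^{d\ell}-1)$ with $0\leq y_s<q$ and $y<1$, and let $\ang{\cdot}$ denote the fractional part. The $i$-th digit of $-\ang{q^{jd}y}$ is $y_s$, where $s\equiv i-jd\pmod{d\ell}$. Write $\kappa_s^\geo$ for \eqref{eq-kappa-geo}. Multiplying the formulas over the admissible $s$ gives
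\[
\prod_s\Gcal_s^\geo(x;\afk)^{y_s}=\prod_s(\kappa_s^\geo)^{y_s}\prod_{j=0}^{\ell-1}\Pi_v^\geo\big(x_j,-\ang{q^{jd}y};\afk_j\big)^{-1}.
\]
The arithmetic and two-variable cases are the same. For $\afk=A=\Fq[\theta]$, take $\pi_j=v$ and representatives $x_j$ of negative degree. We then obtain the formulas of \cite[\S5.1]{Cha25} and \cite[Theorem VI]{Tha88}.
\end{rem}

\subsection{More on Gauss sums}

\subsubsection{Reflection and Hasse-Davenport relations}

\begin{thm}\label{thm-relations}
Let $x\in A_{(v)}$.

\textup{(1)} Suppose that $x\notin\afk$ and $(\pi-1)x\in\afk$. Let $c$ run through a set of elements of $A_{(v)}^\times$ containing one element of each sign, and $s$ through the admissible integers in $[0,d\ell)$. Then
\[
\prod_c\prod_s\Gcal_s^\geo(cx;c\afk)=\pi.
\]

\textup{(2)} Let $\afk'\supseteq\afk$ be a fractional ideal prime to $v$, and let $r=\dim_{\Fq}\afk'/\afk$. Then
\[
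\prod_{b\in\afk'/\afk}\Gcal_s(x+b;\afk)=\Gcal_{s+r}(x;\afk').
\]
\end{thm}

\begin{proof}
(1) Put $f_N(X):=X\prod_{0\neq b\in L_N(\afk)}(1+X/b)$, and let $s_0$ be the least $s$ in the product. By Theorem \ref{thm-limit}, the left side is $\Lim_{N\to s_0}f_{N+d\ell}(x)/f_N(x)$. By \eqref{eq-scaling}, $\pi^{-m}f_{s_0+md\ell}(x)$ tends to $\exp_\Lambda(x')\neq0$. So the ratio tends to $\pi$.

(2) By Theorem \ref{thm-limit}, $\Gcal_s(x;\afk)=\Lim_{N\to s}\prod_{a\in\afk_{+,N}}\big((x+a)/\lambda\big)$. For large $N$, the set $\afk'_{+,N+r}$ is the disjoint union of the sets $b+\afk_{+,N}$.
\end{proof}

\subsubsection{Exchanging $v$ and $\infty$}

We return to the notation of \S\ref{subsec-lattice}. For $x\in A_{(v)}$, let $\nfk=\{a\in A:ax\in\afk\}$. As a divisor, $\nfk$ is prime to $v$, so we may regard $\nfk$ and $\mfk:=\nfk\infty$ as ideals of $A'$.

\begin{thm}\label{thm-exchange}
There are a Hayes $A'$-module $\varphi$ and a root of unity $c$, independent of $x$, such that $c\,\Gcal_s(x;\afk)$ is a torsion point of $\varphi$ of order $\mfk$, and
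\[
c\,\frac{\Gcal_s^\geo(x;\afk)-1}{\Gcal_s^\ari(\afk)}=c\,\ovl\gamma^{\,q^n}\frac{\Delta(\bS(x/\gamma))}{\Delta(\bS^\ari)}
\]
is a torsion point of order $\nfk$. Every torsion point of order prime to $\infty$ has the latter form for a unique $x$ modulo $\afk$.
\end{thm}

\begin{proof}
Put $\Ecal(t):=\exp_\Lambda(t)/(\exp_\Lambda(\alpha)\Gcal_s^\ari(\afk))$. By Lemma \ref{lem-lattice} and Theorem \ref{thm-limit},
\[
\Gcal_s(x;\afk)=\Ecal(\alpha+x'),\qquad\big(\Gcal_s^\geo(x;\afk)-1\big)/\Gcal_s^\ari(\afk)=\Ecal(x').
\]
Take $\ell$ so divisible that the arithmetic limit in Theorem \ref{thm-limit} holds along $N=s+md\ell$. Then \eqref{eq-scaling} gives
\begin{equation}\label{eq-E}
\Ecal(t)=\lim_{m\to\infty}\prod_{b\in t+\Lambda_m}\frac{\pi^mb}{\lambda}.
\end{equation}
Note that $1/\pi\in A'$. For large $m$, the space $\pi\Lambda_{m+1}$ is the disjoint union of the sets $b+\Lambda_m$, where $b$ runs through fixed representatives of $\pi\Lambda/\Lambda$. Therefore
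\[
\Ecal(t/\pi)=\prod_{b\in\pi\Lambda/\Lambda}\big(\Ecal(t)+\Ecal(b)\big).
\]
So the rank one Drinfeld $A'$-module $\varphi'$ over $\Cv$ defined by $\varphi'_a(\Ecal(t))=\Ecal(at)$ has $\varphi'_{1/\pi}$ monic. By (H1) for $A'$, some conjugate $\varphi=c\varphi'c^{-1}$ is a Hayes module. The leading coefficient $c^{1-q^{d\ell}}$ of $\varphi_{1/\pi}$ lies in $\Fbar$, so $c$ is a root of unity.

Now $c\Ecal$ identifies $k/\Lambda$ with the torsion of $\varphi$. The target of \eqref{eq-prime} is the part of $k/\Lambda$ prime to $\infty$. At each place other than $v$ and $\infty$, the lattice $\Lambda$ agrees with $\afk$ and $x'$ is congruent to $x$. Hence $x'$ has order $\nfk$. Finally, $\alpha$ has order $\infty$, so $\alpha+x'$ has order $\mfk$.
\end{proof}

Given $v$ and a modulus prime to it, we are free to choose $\infty$ away from both. Thus the torsion points from which Hayes \cite{Hay85} builds the Brumer-Stark elements are all given, up to conjugation and roots of unity, by quotients of two determinants of character sums.

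\subsubsection{Stickelberger's theorem}

Let $H_\mfk$ be the ray class field of $A'$ modulo $\mfk$, in which $v$ splits completely. For $\sigma\in\operatorname{Gal}(H_\mfk/k)$, consider $\sum_{\mathfrak d}T^{\deg\mathfrak d}$, summed over the effective divisors of $k$ that are prime to $\mfk$ and have Artin symbol $\sigma$. Let $\zeta_\mfk(0,\sigma)$ be the value of this rational function at $T=1$. The ideal $\cfk_x:=(\alpha+x')\Lambda^{-1}\mfk$ of $A'$ is integral and prime to $\mfk$. Let $\sigma_x$ be its Artin symbol.

\begin{thm}\label{thm-stickelberger}
\textup{(1)} For every $\sigma\in\Aut(\ovl k/k)$ and $x\in A_{(v)}$,
\[
\ord_v\big(\sigma\,\Gcal_s(x;\afk)\big)=\zeta_\mfk\big(0,\sigma|_{H_\mfk}\sigma_x\big).
\]
The case $x=0$ gives the valuations of $\Gcal_s^\ari(\afk)=\Gcal_s(0;\afk)^{-1}$.

\textup{(2)} The sum $\Gcal_s^\ari(\afk)$ and the sums $\Gcal_s^\geo(x;\afk)$ with $x\notin\afk$ are units at all places not above $v$ or $\infty$. They have valuation $-1/(q^\delta-1)$ at every place above $\infty$.
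\end{thm}

\begin{proof}
Part (2) is (H2) for $\varphi$, applied to the point $c\,\Gcal_s(0;\afk)$ of order $\infty$ and to the point $c\,\Gcal_s(x;\afk)$, whose order is not a prime power.

Part (1) is in essence Hayes's computation \cite{Hay85}. For a coset $Y\subset k^\times$ of a fractional ideal of $A'$, put $Y_j:=\{b\in Y:\ord_vb\geq-j\}$. Then $Y_j=\emptyset$ for $j\ll0$, and $\#Y_{j+1}=q^d\#Y_j$ for $j\gg0$. So the value of $\sum_j\#Y_jT^j$ at $T=1$ is
\[
Z(Y)=\sum_{j<J}\#Y_j-\frac{\#Y_J}{q^d-1}=\sum_{b\in Y_J}(J+\ord_vb-\ord_v\lambda)
\]
for all large $J$. By \eqref{eq-E}, $\ord_v\Ecal(t)=Z(t+\Lambda)$ for $t\in k\setminus\Lambda$.

Let $t=\alpha+x'$. On the abelian extension attached to $c\Ecal(t)$ in (H3), $\sigma$ acts as the Artin symbol of an integral ideal $\cfk$ of $A'$ prime to $\mfk$. By (H3),
\[
\ord_v(\sigma\Ecal(t))=\sum_{b\in\cfk^{-1}\Lambda/\Lambda}Z(t+b+\Lambda)=Z(Y),\qquad Y:=t+\cfk^{-1}\Lambda.
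\]
We have $Y/t=1+\mfk(\cfk\cfk_x)^{-1}$, and the only unit of $A'$ congruent to $1$ modulo $\mfk$ is $1$. So $b\mapsto(b/t)\cfk\cfk_x$ is a bijection from $Y$ onto the integral ideals in the ray class of $\cfk\cfk_x$. Hence the pairs $(j,b)$ with $b\in Y_j$ correspond bijectively to the effective divisors counted by $\zeta_\mfk(0,\sigma|_{H_\mfk}\sigma_x)$, through $\mathfrak d=(b/t)\cfk\cfk_x\cdot v^{j+\ord_vb}$. The degree of $\mathfrak d$ is $jd$ plus a constant. This proves (1).
\end{proof}

\subsubsection{One elementary sum is not enough}

\begin{prop}\label{prop-failure}
Let $\delta=1$ and $g\geq1$, and let $F/k$ be a finite extension. Then $(1+S_s(x))/\Gcal_s^\geo(x;A)$ lies in $F$ for only finitely many $x\in A_{(v)}/A$.
\end{prop}

\begin{proof}
The polynomial $\beta_N$ vanishes on $L_N(A)$ and equals $1$ on $A_{+,N}$. So $\beta_N(X)=P_N(\Psi_N(X;A))$, where $P_N\in\ovl k\{\tau\}$ has degree at most $g$ and $P_N(1)=1$. As in Step 2 of Theorem \ref{thm-limit}, $P:=\Lim_{N\to s}P_N$ exists, and
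\[
1+S_s(x)=P\big(\Gcal_s^\geo(x;A)\big).
\]
The coefficients of $P$ are algebraic by Cramer's rule. Comparing the coefficients of $X^{q^N}$ gives, in the limit, $S_s^\ari=([\tau^g]P)\,\Gcal_s^\ari(A)^{q^g}$. By Lemma \ref{lem-nonzero}, $P$ has degree exactly $g$, so $P(X)/X$ is not constant.

If the quotient lies in $F$, it follows that $\Gcal_s^\geo(x;A)$ has bounded degree over $k$. By Theorem \ref{thm-exchange} and (H3), $\#(A/\nfk)^\times$ is then bounded. This leaves finitely many $\nfk$, and finitely many $x$ modulo $A$.
\end{proof}

\section{A pairing and the independence of elementary sums}\label{sec-pairing}

It remains to prove Theorem \ref{thm-independence}. Of the preceding results, we use only Lemma \ref{lem-nonzero} and Proposition \ref{prop-elementary}.

\subsection{Two modules}

Put $\bA:=\Cv\otimes_{\Fq}A$. Let $M$ and $M^*$ both be $\Cv\{\tau\}$, with the $\bA$-module structures
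\[
(c\otimes a)\cdot P:=cP\rho_a\quad(P\in M),\qquad
(c\otimes a)\cdot Q:=\ovl\rho_aQc^{q^{-n}}\quad(Q\in M^*).
\]
These are the motive of $\rho$ and a twist of the dual motive of its reduction. We will see that some nonzero $a\in A$ kills $M^*/(\bA\cdot1)$, while every such $a$ acts bijectively on $M/(\bA\cdot R)$.

\begin{lem}\label{lem-degrees}
The map $f\mapsto f\cdot R$ from $\bA$ to $M$ is injective. The degrees of the nonzero elements of its image are exactly the nonnegative integers outside $\Sigma$.
\end{lem}

\begin{proof}
Let $\mathcal N$ be the space of series in $\Cv(\!(\tau^{-1})\!)$ of degree less than $\delta$, modulo those of negative degree. It has the basis $1,\tau,\dots,\tau^{\delta-1}$. An element $\epsilon\in\FF_\infty$ acts on $\mathcal N$ through right multiplication by $\rho_\epsilon$. Its matrix is triangular, with diagonal entries $\iota(\epsilon)^{q^i}$. The entries lie in $\ksep$. Indeed, if $a,b\in A$ satisfy $\deg(a/b-\epsilon)<0$, then the class of $\tau^i\rho_\epsilon$ is the quotient in the right division of $\tau^i\rho_a$ by $\rho_b$.

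The $\delta$ diagonal characters are distinct. So there is an eigenbasis defined over $\ksep$, whose $i$-th member has degree $i$. By the choice of $R$, all coordinates of $R$ in this basis are nonzero.

Choose an $\Fq$-basis of $A$ adapted to the degree filtration, and expand $0\neq f\in\bA$ in it. Let $c\delta$ be the largest degree that occurs. Let $a_1,\dots,a_{r_c}$ be the basis elements of that degree, and $f_1,\dots,f_{r_c}$ their coefficients. The signs $\epsilon_l:=\sgn a_l$ are linearly independent over $\Fq$. If $t\in k_\infty$ is positive of degree $c\delta$, then $(f\cdot R)\rho_t^{-1}$ has degree less than $\delta$, and its class in $\mathcal N$ is $\sum_lf_lR\rho_{\epsilon_l}$. The $i$-th coordinate of this class is a fixed nonzero multiple of $\sum_lf_l\iota(\epsilon_l)^{q^i}$.

By Moore's criterion, the map from $(f_l)$ to the coordinates with $\delta-r_c\leq i<\delta$ is bijective. Hence $f\cdot R$ has degree $c\delta+i$ with $i$ in this range, and every such $i$ occurs.
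\end{proof}

\begin{lem}\label{lem-coprime}
Every nonzero $a\in A$ acts injectively on $M/(\bA\cdot R)$.
\end{lem}

\begin{proof}
This space has finite dimension by Lemma \ref{lem-degrees}, so it suffices to prove surjectivity. If that fails, then $M/(a\cdot M+\bA\cdot R)$ has a one-dimensional quotient module. This gives a nonzero $\Cv$-linear form $\phi$ on $M$ and an $\Fq$-algebra homomorphism $\chi:A\to\Cv$ with
\[
\phi(R)=0,\qquad\chi(a)=0,\qquad\phi(P\rho_b)=\chi(b)\phi(P)\quad(b\in A).
\]
The kernel of $\chi$ is a prime $w$, and $\phi$ factors through $M/(w\cdot M)=\Hom_{\Fq}(\rho[w],\Cv)$. Choose $0\neq\mu\in\rho[w]$ to identify $\rho[w]$ with $A/w$. The space then has the $\Fq$-embeddings of $A/w$ as an eigenbasis. So $\phi$ is a nonzero multiple of
\[
P\longmapsto\sum_{b\in(A/w)^\times}\chi(b)^{-1}P(\rho_b(\mu)).
\]
This form takes values in $\ksep$ on the $\tau^i$, and it is nonzero at $P=1$ by Lemma \ref{lem-nonzero}. The coefficients of $R$ are linearly independent over $\ksep$, so $\phi(R)\neq0$. This is a contradiction.
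\end{proof}

\begin{lem}\label{lem-killed}
There is a nonzero $a\in A$ with $a\cdot M^*\subseteq\bA\cdot1$.
\end{lem}

\begin{proof}
The module $M^*$ comes by extension of scalars from the module $M_0^*=\Fbar\{\tau\}$ over the domain $A_0=\Fbar\otimes A$. Let $t\in A$ be nonconstant. Both $M_0^*$ and $A_0$ are free of rank $\deg t$ over $\Fbar[t]$. Every nonzero ideal of $A_0$ contains a nonzero element of $\Fbar[t]$, so $f\mapsto f\cdot1$ is injective. Its cokernel therefore has finite dimension over $\Fbar$. It is killed by a nonzero element of $\Fbar[t]$, and hence by one of $\Fq[t]$.
\end{proof}

\subsection{The pairing}

Put $S(x):=\sum_{u\in\ZZ}S_u(x)\tau^u$. Such a two-sided series can be multiplied by a twisted polynomial on either side. Taking limits of coefficients in \eqref{eq-beta}, we obtain from Proposition \ref{prop-elementary} that
\[
\rho_aS(x)=S(ax)=S(x)\ovl\rho_a\qquad(a\in A).
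\]
Let $\bA$ act on functions $F:A_{(v)}\to\Cv$ by $((c\otimes a)\cdot F)(x)=cF(ax)$. Then
\[
\ang{P,Q}(x):=[\tau^n]\big(PS(x)Q\big)
\]
is an $\bA$-bilinear pairing on $M\times M^*$, and $\ang{P,\tau^j}=S_{P,j}$.

\begin{lem}\label{lem-nondegenerate}
If $\ang{P,1}=0$, then $P=0$.
\end{lem}

\begin{proof}
Take $a$ as in Lemma \ref{lem-killed} and put $P':=P\rho_a$. By bilinearity, $S_{P',j}=\ang{P,a\cdot\tau^j}=0$ for all $j\geq0$. The $\Fq$-linear function $P'\circ\omega$ on $\FF_{q^{d\ell}}$ is a linear combination of the functions $z^{q^u}$, with $u$ taken modulo $d\ell$. By \eqref{eq-SPj} with $x=1/(\pi-1)$, all its coefficients vanish. So $P'$ has at least $q^{d\ell}$ zeros. Since $\ell$ can be arbitrarily large, $P'=0$ and $P=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-independence}]
A linear relation among the functions can be written as
\[
\ang{P,1}=\ang{R,Q},
\]
where $Q\in M^*$ and $P$ is a linear combination of the $\tau^i$ with $i\in\Sigma$. We must show that $P=Q=0$. Take $a$ as in Lemma \ref{lem-killed}, and write $a\cdot Q=f\cdot1$ with $f\in\bA$. Then
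\[
\ang{a\cdot P,1}=\ang{R,a\cdot Q}=\ang{f\cdot R,1},
\]
so $a\cdot P=f\cdot R$ by Lemma \ref{lem-nondegenerate}. By Lemma \ref{lem-coprime}, $P\in\bA\cdot R$. A nonzero $P$ would have its degree in $\Sigma$, so Lemma \ref{lem-degrees} forces $P=0$, and then $f=0$. Thus $\ovl\rho_aQ=0$, and $Q=0$.
\end{proof}

This completes the proof of Theorem \ref{thm-main}.

\end{document}
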